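\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\pl}{{\rm pl}}
\newcommand{\rss}{{\rm ss}}
\newcommand{\rst}{{\rm st}}
\newcommand{\inv}{{\rm inv}}
\newcommand{\fund}{{\rm fund}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Proj}{Proj}

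\title{Wall-Crossing for Quiver Moduli\\ via Hilbert Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The homology $H_*(\M^\pl)$ of the projective linear moduli stack of representations of a quiver is a Lie algebra. For quivers without oriented cycles, Gross, Joyce and Tanaka constructed invariants $[\M^\rss_d(\tau)]_\inv$ in this Lie algebra which obey a universal wall-crossing formula, and which are the fundamental classes of the moduli spaces when slope stability and semistability coincide. We give a short proof of their theorem in full. The invariants are defined by factorizing one product of exponentials. They are identified with fundamental classes by computing a Hilbert polynomial twice, once by Weyl's integration formula and once by Riemann--Roch. No auxiliary moduli space, abelianization or localization theorem is used.
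\end{abstract}

\section{Introduction}\label{s1}

Let $Q$ be a quiver without oriented cycles, $d$ a dimension vector and $\mu$ a slope function. If all $\mu$-semistable representations of dimension $d$ are stable, their moduli space $\M^\rss_d(\mu)$ is smooth and projective. Its fundamental class defines an element of Joyce's Lie algebra $L=\check H_0(\M^\pl)$ \cite{JoHall}, which records all its tautological intersection numbers. The main theorem of Gross, Joyce and Tanaka \cite[Theorem~5.8]{GJT}, restated as Theorem~\ref{main} below, extends these classes to all $d$ and all weak stability conditions $\tau$, in such a way that their dependence on $\tau$ is given by a universal formula in iterated Lie brackets.

We know of three approaches to this theorem.
\begin{itemize}\itemsep=0pt
\item[(i)] The original proof \cite[Section~6]{GJT} has four geometric stages. It treats trees using the Joyce--Song integration map, then all $d$ with entries at most $1$ by deleting edges, then generic slopes using Martin's abelianization theorem, and finally all slopes using moduli of pairs.
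\item[(ii)] Joyce \cite{JoEnum} develops a general theory for abelian categories, based on auxiliary moduli spaces of framed objects and on localization on master spaces. Liu \cite{Liu} gives a K-theoretic version.
\item[(iii)] Karpov and Moreira \cite{KaMo} define K-theoretic invariants from Euler characteristics on the stacks of semistable objects. They prove wall-crossing in an associative \emph{K-Hall algebra}, by applying the non-abelian localization theorem to Harder--Narasimhan stratifications. They reach the homological invariants through a comparison which uses moduli of pairs.
\end{itemize}
Approaches (ii) and (iii) apply to many categories besides quivers. Our purpose is to show that the quiver theorem needs none of this machinery. Here is an outline. Write $\eta_v\in L$ for the class of the simple representation at a vertex $v$.
\begin{itemize}\itemsep=0pt
\item[(a)] Put $g=\prod_v\exp(\eta_v)$, with heads of edges placed before tails. Factorize $g$ as a product of exponentials in order of decreasing $\tau$, and take the exponents $\ep_d(\tau)\in L$ as the invariants. The wall-crossing formula then holds for formal reasons.
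\item[(b)] There is an injective Lie algebra morphism $\rho$ from $L$ to an associative algebra of linear functionals on characters. This is the residue theorem for a rational function with poles at $0$, $1$, $\infty$.
\item[(c)] By Weyl's integration formula, $\rho(g_d)$ computes dimensions of spaces of covariants. After twisting by a high power of the polarization, it therefore computes Hilbert polynomials of vector bundles on $\M^\rss_d(\mu)$.
\item[(d)] The same twist kills every product in the factorization whose slopes are not all equal. If there are no strictly semistable representations, the products with equal slopes vanish by induction. Only $\ep_d(\mu)$ is left, and so it is the fundamental class.
\end{itemize}
The outside results we need are classical: King's construction of quiver moduli, basic invariant theory, the Hilbert--Serre theorem, and Hirzebruch--Riemann--Roch. From \cite{GJT} we take only definitions.

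Several of the ideas are due to others. Ordered factorizations as in (a) come from Reineke \cite{Rein} and Kontsevich--Soibelman \cite{KoSo}. The combinatorial identities of Section~\ref{s41} are those of Reineke \cite{Rein} and Joyce \cite{JoIV}, and we include proofs. The closest earlier work is that of Karpov and Moreira \cite{KaMo}. The algebra in (b) is their K-Hall algebra for a quiver, written in coordinates. Proposition~\ref{embed} is a direct form of their comparison of its commutator with the vertex algebra bracket, combined with their Riemann--Roch passage to homology. The principle that high twists suppress unstable contributions is familiar from Teleman \cite{Tele} and Teleman--Woodward \cite{TeWo}. Our contribution is the argument (c)--(d). It shows that one never needs a geometric meaning for the individual terms of the factorization, which is what non-abelian localization supplies in \cite{KaMo}. As the invariants lie in $L$ by construction, there is also no need to lift them from K-theory to homology.

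Section~\ref{s2} gives the definitions, Section~\ref{s3} the statements, and Section~\ref{s4} the proofs. We also reprove the companion result \cite[Theorem~5.11]{GJT} on morphisms of quivers, although our proof of the main theorem does not use it.

\section{Background on quivers, Lie algebras and stability conditions}\label{s2}

Throughout, $Q$ is a finite quiver without oriented cycles, with vertex set $Q_0$. (Co)homology is taken over $\Q$ unless we say otherwise.

\subsection{Moduli stacks of representations, and their homology}\label{s21}

\begin{dfn}\label{stacks}
Put $C=\N^{Q_0}\setminus\{0\}$, and let $\delta_v\in C$ be the basis vector at $v\in Q_0$. For $d\in C$ write $|d|=\sum_vd(v)$ and $d!=\prod_vd(v)!$. The \emph{Euler form} and the space of representations are
\[
\chi_Q(d,e)=\sum_{v}d(v)e(v)-\sum_{v\to w}d(v)e(w),\qquad
R_d=\bigoplus_{v\to w}\Hom\big(\C^{d(v)},\C^{d(w)}\big),
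\]
where $v\to w$ runs over the edges of $Q$. The groups $\GL_d=\prod_v\GL(d(v),\C)$ and $\PGL_d=\GL_d/\mathbb G_m$ act on $R_d$. The \emph{moduli stack} and the \emph{projective linear moduli stack} are $\M_d=[R_d/\GL_d]$ and $\M_d^\pl=[R_d/\PGL_d]$.

Let $I_d=\{(v,i):v\in Q_0,\ 1\le i\le d(v)\}$, with its action of $W_d=\prod_vS_{d(v)}$. We say \emph{symmetric} for $W_d$-invariant. As $R_d$ is contractible, $H^*(\M_d)=H^*(B\GL_d)$ is the ring of symmetric polynomials in $x=(x_p)_{p\in I_d}$, where the $x_{(v,i)}$ are the Chern roots of the tautological bundle $\mathcal V_v$. Likewise $H^*(\M_d^\pl)=H^*(B\PGL_d)$ is the subring of symmetric polynomials in the differences $x_p-x_q$.

A homology class is thus a linear functional on such polynomials which vanishes in all but finitely many degrees. In particular it can be paired with power series. Each $u\in H_*(\M_d^\pl)$ has a lift $\hat u\in H_*(\M_d)$ of the same degree.
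\end{dfn}

\begin{dfn}\label{kernels}
For indices $p=(v,i)$ and $q=(w,j)$ put $c_{pq}=\chi_Q(\delta_v,\delta_w)$. This is $1$ if $v=w$, and is minus the number of edges $v\to w$ otherwise. For variables $x$ and $X$ indexed by $I_d$, set
\[
P(x)=\prod_{p\ne q}(x_q-x_p)^{c_{pq}},\qquad
K(X)=\prod_{p\ne q}(1-X_p/X_q)^{c_{pq}},\qquad
\td(x)=\frac{K(\ee^x)}{P(x)},
\]
with products over ordered pairs. Then $\td(x)$ is a symmetric power series in the differences $x_p-x_q$, with constant term $1$.

Given further variables $y$, $Y$ indexed by $I_e$, we regard $(x,y)$ and $(X,Y)$ as indexed by $I_{d+e}$, and write the cross terms as
\begin{align*}
P(x\,|\,y)&=\frac{P(x,y)}{P(x)P(y)}=\prod_{p\in I_d,\ q\in I_e}(y_q-x_p)^{c_{pq}}(x_p-y_q)^{c_{qp}},\\
K(X\,|\,Y)&=\frac{K(X,Y)}{K(X)K(Y)}=\prod_{p\in I_d,\ q\in I_e}(1-X_p/Y_q)^{c_{pq}}(1-Y_q/X_p)^{c_{qp}}.
\end{align*}
Write $x+z=(x_p+z)_p$. Since $\td(x+z)=\td(x)$, the definitions give
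\begin{equation}\label{todd}
K(\ee^{x+z}\,|\,\ee^y)\td(x)\td(y)=P(x+z\,|\,y)\td(x+z,y).
\end{equation}
\end{dfn}

\subsection{The Lie algebra}\label{s22}

\begin{dfn}\label{lie}
The Lie algebra $\check H_0(\M^\pl)$ of \cite{GJT,JoHall} is
\[
L=\bigoplus_{d\in C}L_d,\qquad L_d=H_{2-2\chi_Q(d,d)}(\M_d^\pl).
\]
The bracket of $u\in L_d$ and $u'\in L_e$ is the image in $L_{d+e}$ of
\[
\Res_{z=0}\ (-1)^{\chi_Q(d,e)}\sum_{i\ge0}z^{\operatorname{rank}\Theta-i}\,
\Phi_*(\ee^{zD}\otimes{\rm id})\big((\hat u\boxtimes\hat u')\cap c_i(\Theta)\big).
\]
Here $\Phi\colon\M_d\times\M_e\to\M_{d+e}$ is direct sum. The operator $\ee^{zD}$ is induced by the scalar action of $[*/\mathbb G_m]$ on $\M_d$, with $z$ the first Chern class of the weight one line bundle. The complex $\Theta$ is the symmetrized Ext complex, with K-theory class
\[
\sum_{v,w}\big(\chi_Q(\delta_v,\delta_w)+\chi_Q(\delta_w,\delta_v)\big)\,[\mathcal V_v\boxtimes\mathcal V_w^*].
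\]

We put this in coordinates. The transpose of $\Phi_*(\ee^{zD}\otimes{\rm id})$ is $f\mapsto f(x+z,y)$. Also $\sum_iz^{\operatorname{rank}\Theta-i}c_i(\Theta)=\prod_{p,q}(z+x_p-y_q)^{c_{pq}+c_{qp}}$, and $\chi_Q(d,e)=\sum_{p,q}c_{pq}$. So for $f\in H^*(\M^\pl_{d+e})$,
\begin{equation}\label{bracket}
\big\langle[u,u'],f\big\rangle=\Res_{z=0}\big\langle\hat u\boxtimes\hat u',\ f(x+z,y)\,P(x+z\,|\,y)\big\rangle,
\end{equation}
where we expand in $\Q((z))[[x,y]]$. Only one homogeneous component of $f$ contributes to either side, so $f$ may also be a power series.

Each $\M^\pl_{\delta_v}$ is a point. Write $\eta_v\in L_{\delta_v}$ for its class. If $v\ne w$ are not joined by an edge, then $P(x+z\,|\,y)=1$ in \eqref{bracket}, and hence $[\eta_v,\eta_w]=0$. We write $\cU(L)$ for the universal enveloping algebra, with product $*$. It is graded by $\N^{Q_0}$, and it contains $L$ by the Poincar\'e--Birkhoff--Witt theorem.
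\end{dfn}

\subsection{Weak stability conditions and wall-crossing coefficients}\label{s23}

\begin{dfn}\label{stab}
A \emph{weak stability condition} is a map $\tau$ from $C$ to a totally ordered set $T$, such that $\tau(d+e)$ always lies weakly between $\tau(d)$ and $\tau(e)$. Examples are the \emph{slope functions} $\mu(d)=\sum_v\mu_vd(v)/|d|$, for $\mu_v\in\R$. A slope function is \emph{increasing} if $\mu_v<\mu_w$ for each edge $v\to w$. These exist because $Q$ has no oriented cycles.

A representation of dimension $d$ is \emph{$\mu$-semistable} if the dimension $e$ of each proper nonzero subrepresentation has $\mu(e)\le\mu(d)$. It is \emph{$\mu$-stable} if these inequalities are strict. These conditions define open substacks $\M_d^\rst(\mu)\subseteq\M_d^\rss(\mu)\subseteq\M_d^\pl$.
\end{dfn}

The following coefficients are those of \cite[Section~4.1]{JoIV} and \cite[Section~3.5]{GJT}.

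\begin{dfn}\label{coeffs}
Let $\tau,\tilde\tau$ be weak stability conditions and $d_1,\dots,d_n\in C$. Abbreviate $d_{\le i}=d_1+\dots+d_i$ and $d_{>i}=d_{i+1}+\dots+d_n$. Writing $\one(\cdot)\in\{0,1\}$ for the truth value of a statement, set
\begin{equation}\label{S}
S(d_1,\dots,d_n;\tau,\tilde\tau)=\prod_{i=1}^{n-1}\Big[\one\big(\tau(d_i)>\tau(d_{i+1})\big)-\one\big(\tilde\tau(d_{\le i})>\tilde\tau(d_{>i})\big)\Big].
\end{equation}
Cut $(d_1,\dots,d_n)$ into consecutive nonempty blocks on each of which $\tau$ is constant, with lengths $n_1,\dots,n_m$ and sums $e_1,\dots,e_m$. Then cut $(e_1,\dots,e_m)$ into consecutive nonempty blocks $B_1,\dots,B_l$, whose sums all have $\tilde\tau$-value $\tilde\tau(d_1+\dots+d_n)$. Summing over all such pairs of cuttings, set
\begin{equation}\label{U}
U(d_1,\dots,d_n;\tau,\tilde\tau)=\sum\frac{(-1)^{l-1}}{l}\cdot\prod_{j=1}^lS(B_j;\tau,\tilde\tau)\cdot\prod_{i=1}^m\frac1{n_i!}.
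\end{equation}
Finally, $\tilde U(d_1,\dots,d_n;\tau,\tilde\tau)\in\Q$ denotes any system of coefficients for which the right side of \eqref{wcLie} below becomes the right side of \eqref{wcU} on formally expanding the commutators, as in \cite[Theorem~5.4]{JoIV}.
\end{dfn}

\section{Statement of the results}\label{s3}

\subsection{The invariants}

\begin{thm}[{\cite[Theorem~5.8]{GJT}}]\label{main}
Let $Q$ be a quiver without oriented cycles, and $R$ a commutative $\Q$-algebra. There is exactly one family of classes
\[
[\M_d^\rss(\tau)]_\inv\in H_{2-2\chi_Q(d,d)}(\M_d^\pl,R)=L_d\otimes R,
\]
indexed by $d\in C$ and weak stability conditions $\tau$, such that:
\begin{itemize}\itemsep=0pt
\item[{\rm(i)}] If $\mu$ is a slope function and $\M_d^\rst(\mu)=\M_d^\rss(\mu)$, then this is a smooth projective scheme of dimension $1-\chi_Q(d,d)$, possibly empty, and
\[
[\M_d^\rss(\mu)]_\inv=\iota_*[\M_d^\rss(\mu)]_\fund,
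\]
where $\iota$ is its inclusion in $\M_d^\pl$.
\item[{\rm(ii)}] For any weak stability conditions $\tau,\tilde\tau$ and any $d\in C$,
\begin{align}
[\M_d^\rss(\tilde\tau)]_\inv&=\sum\tilde U(d_1,\dots,d_n;\tau,\tilde\tau)\notag\\
&\qquad\quad\cdot\big[\big[\cdots\big[[\M_{d_1}^\rss(\tau)]_\inv,[\M_{d_2}^\rss(\tau)]_\inv\big],\dots\big],[\M_{d_n}^\rss(\tau)]_\inv\big],\label{wcLie}\\
[\M_d^\rss(\tilde\tau)]_\inv&=\sum U(d_1,\dots,d_n;\tau,\tilde\tau)\cdot[\M_{d_1}^\rss(\tau)]_\inv*\dots*[\M_{d_n}^\rss(\tau)]_\inv,\label{wcU}
\end{align}
in the Lie algebra and its enveloping algebra respectively. The sums are over $n\ge1$ and $d_1,\dots,d_n\in C$ with $d_1+\dots+d_n=d$.
\item[{\rm(iii)}] If $\mu$ is an increasing slope function, then $[\M_{\delta_v}^\rss(\mu)]_\inv=\eta_v$ for $v\in Q_0$, and $[\M_d^\rss(\mu)]_\inv=0$ for all other $d$.
\end{itemize}
\end{thm}

Equations \eqref{wcLie} and \eqref{wcU} are equivalent by the definition of $\tilde U$. Uniqueness follows from (iii) and \eqref{wcLie} with $\tau$ increasing. Existence over $\Q$ gives existence over $R$ by extension of scalars. So it remains to prove existence for $R=\Q$, which we do in Sections~\ref{s41}--\ref{s44}.

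\subsection{Changing the quiver}

\begin{dfn}\label{morph}
Let $Q'$ be a second quiver without oriented cycles, whose data we mark with primes. Let $\lambda\colon Q_0\to Q_0'$ be a map with
\begin{equation}\label{xi}
\chi_{Q'}(\delta_{\lambda(v)},\delta_{\lambda(w)})\ge\chi_Q(\delta_v,\delta_w)\qquad\text{for all }v,w\in Q_0.
\end{equation}
Let $\lambda_*$ be the additive map with $\lambda_*\delta_v=\delta_{\lambda(v)}$, and identify $I_d$ with $I_{\lambda_*d}$ compatibly with $\lambda$. By \eqref{xi}, $P'(x)/P(x)$ is a polynomial. Define $\Omega^\pl\colon L_d\to L'_{\lambda_*d}$ by $\langle\Omega^\pl u,f\rangle=\langle u,fP'/P\rangle$.

The vertex map of any morphism of quivers in the sense of \cite[Section~5.4]{GJT} satisfies \eqref{xi}. In that case $P'/P$ is the top Chern class of the bundle called $G$ there, so $\Omega^\pl$ is the map of the same name.
\end{dfn}

The next theorem is proved in Section~\ref{s45}.

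\begin{thm}[{\cite[Theorem~5.11]{GJT}}]\label{second}
In Definition~{\rm\ref{morph}}, let $\tau'$ be a weak stability condition for $Q'$, and let $d\in C$ and $d'=\lambda_*d$. Then
\[
d!\cdot\Omega^\pl\big([\M_d^\rss(\tau'\circ\lambda_*)]_\inv\big)=d'!\cdot[\M_{d'}^{\prime\,\rss}(\tau')]_\inv.
\]
\end{thm}

\section{Proofs of Theorems \ref{main} and \ref{second}}\label{s4}

\subsection{Proof of Theorem \ref{main}(ii), (iii)}\label{s41}

\begin{dfn}\label{defg}
We work in the completion $\prod_d\cU(L)_d$. By the Baker--Campbell--Hausdorff formula, $\exp(\prod_dL_d)$ is a subgroup of its units. Call an ordering $v_1,\dots,v_m$ of $Q_0$ \emph{admissible} if $w$ comes before $v$ for each edge $v\to w$. Choose one, and put
\begin{equation}\label{g}
g=1+\sum_{d\in C}g_d=\exp(\eta_{v_1})*\dots*\exp(\eta_{v_m}).
\end{equation}
This is independent of the choice. Indeed, we can pass between two admissible orderings by swapping consecutive vertices which they rank differently. No edge joins such vertices, so their classes commute.

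Given a weak stability condition $\tau$, there are unique $\ep_d(\tau)\in L_d$ with
\begin{equation}\label{factor}
g=\prod_{t\in T}\exp\Big(\sum_{d\in C:\ \tau(d)=t}\ep_d(\tau)\Big),
\end{equation}
where $t$ decreases from left to right. To see this, take logarithms. Only finitely many factors matter in degree $d$, and by Baker--Campbell--Hausdorff the equation there reads
\[
(\log g)_d=\ep_d(\tau)+\big(\text{a Lie polynomial in the $\ep_e(\tau)$ with $|e|<|d|$}\big).
\]
This has a unique solution by induction on $|d|$. The same holds with any element of $\exp(\prod_dL_d)$ in place of $g$. We define $[\M_d^\rss(\tau)]_\inv=\ep_d(\tau)$.
\end{dfn}

\begin{prop}\label{formal}
The classes $\ep_d(\tau)$ satisfy Theorem~{\rm\ref{main}(ii),~(iii)}.
\end{prop}

\begin{proof}
Let $\mu$ be increasing. Listing the vertices by decreasing $\mu_v$ gives an admissible ordering, and the $\eta_v$ with equal $\mu_v$ commute. So $g=\prod_t\exp(\sum_{\mu_v=t}\eta_v)$, which proves (iii).

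For (ii), note that each fibre of $\tau$ is closed under addition. So the factor of \eqref{factor} indexed by $t$ has the form $1+\sum_{\tau(d)=t}\gamma_d(\tau)$ with $\gamma_d(\tau)\in\cU(L)_d$, and
\begin{equation}\label{HN}
g_e=\sum_{\substack{d_1+\dots+d_n=e\\ \tau(d_1)>\dots>\tau(d_n)}}\gamma_{d_1}(\tau)*\dots*\gamma_{d_n}(\tau).
\end{equation}
It follows that
\begin{multline}\label{invert}
\sum_{\substack{e_1+\dots+e_m=d\\ \tilde\tau(e_{\le j})>\tilde\tau(e_{>j}),\ 1\le j<m}}(-1)^{m-1}g_{e_1}*\dots*g_{e_m}\\
=\sum_{d_1+\dots+d_n=d}S(d_1,\dots,d_n;\tau,\tilde\tau)\,\gamma_{d_1}(\tau)*\dots*\gamma_{d_n}(\tau).
\end{multline}
Indeed, substitute \eqref{HN} on the left. The gap between $\gamma_{d_i}$ and $\gamma_{d_{i+1}}$ lies either inside some $g_{e_j}$ or between two of them, and these options give the two terms of the $i$th factor of \eqref{S}.

We claim that $S(d_1,\dots,d_n;\tau,\tau)=0$ for $n\ge2$. Otherwise every factor of \eqref{S} is $\pm1$. Take the largest $i\in\{2,\dots,n\}$ such that the first $i-1$ factors are equal, and put $a=d_{\le i-1}$ and $b=d_{>i}$, with $b=0$ if $i=n$.
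\begin{itemize}\itemsep=0pt
\item Suppose these factors are $-1$. Then $\tau(d_1)\le\dots\le\tau(d_i)$, so $\tau(a)\le\tau(d_i)$. If $i<n$, the $i$th factor is $+1$, so $\tau(a)\le\tau(a+d_i)\le\tau(b)$. In either case $\tau(a)\le\tau(d_i+b)$, so the $(i-1)$th factor is not $-1$.
\item Suppose these factors are $+1$. Then $\tau(d_1)>\dots>\tau(d_i)$, so $\tau(a)>\tau(d_i)$. If $i<n$, the $i$th factor is $-1$, so $\tau(a)\ge\tau(a+d_i)>\tau(b)$. In either case $\tau(a)>\tau(d_i+b)$, so the $(i-1)$th factor is not $+1$.
\end{itemize}
Both are contradictions, and the claim follows.

The left side of \eqref{invert} does not involve $\tau$. Taking $\tau=\tilde\tau$ shows that it equals $\gamma_d(\tilde\tau)$. So for every $\tau$, the right side of \eqref{invert} is $\gamma_d(\tilde\tau)$. Now write $\ep_d(\tilde\tau)$ in terms of the $\gamma(\tilde\tau)$ by the logarithmic series, these in terms of the $\gamma(\tau)$ by \eqref{invert}, and these in terms of the $\ep(\tau)$ by the exponential series. The three steps produce the three factors of \eqref{U}, and the result is \eqref{wcU}.
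\end{proof}

\subsection{Embedding $L$ in an associative algebra}\label{s42}

The next definition is a coordinate form of the K-Hall algebra of \cite{KaMo}.

\begin{dfn}\label{alg}
Let $\Lambda_d$ be the space of symmetric Laurent polynomials over $\Q$ in $X=(X_p)_{p\in I_d}$ which are homogeneous of degree zero. It is spanned by the characters of representations of $\PGL_d$. Put $A_d=\Hom_\Q(\Lambda_d,\Q)$, $A_0=\Q$ and $A=\bigoplus_dA_d$. For $a\in A_d$, $b\in A_e$ and $F\in\Lambda_{d+e}$ define
\begin{equation}\label{prod}
(a*b)(F)=(a\otimes b)\big(\CT_{s=\infty}F(sX,Y)\,K(sX\,|\,Y)\big).
\end{equation}
Here $\CT_{s=\infty}$ is the coefficient of $s^0$ in the Laurent expansion at $s=\infty$. This coefficient lies in $\Lambda_d\otimes\Lambda_e$. As $F$ and $K(X\,|\,Y)=K(Y\,|\,X)$ have degree zero, replacing $s$ by $s^{-1}$ gives
\begin{equation}\label{oppprod}
(b*a)(F)=(a\otimes b)\big(\CT_{s=0}F(sX,Y)\,K(sX\,|\,Y)\big).
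\end{equation}

The product is associative, with
\begin{equation}\label{multi}
(a_1*\dots*a_n)(F)=(a_1\otimes\dots\otimes a_n)\Big[F(X^1,\dots,X^n)\prod_{i<j}K(X^i\,|\,X^j)\Big]_0.
\end{equation}
Here we expand in increasing powers of the ratios $X^j_q/X^i_p$ with $i<j$, and $[\,\cdot\,]_0$ is the part of degree zero in each block $X^i$. If the variables of $X^i$ are given weight $i$, these ratios have positive weight. So the series has finitely many terms of each weight, and $[\,\cdot\,]_0$ is a Laurent polynomial. Every bracketing of the left side gives \eqref{multi}, by induction on $n$, because the kernels have total degree zero and are multiplicative in each argument: $K(X,Y\,|\,Z)=K(X\,|\,Z)K(Y\,|\,Z)$.

Define a linear map $\rho\colon L\to A$, taking $L_d$ to $A_d$, by
\begin{equation}\label{rho}
\rho(u)(F)=\big\langle u,\ F(\ee^x)\td(x)\big\rangle.
\end{equation}
\end{dfn}

\begin{prop}\label{embed}
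The map $\rho$ is injective, and $\rho([u,u'])=\rho(u)*\rho(u')-\rho(u')*\rho(u)$. In particular it extends to an algebra morphism $\rho\colon\cU(L)\to A$.
\end{prop}

\begin{proof}
Let $f$ be a symmetric power series in the differences $x_p-x_q$. Substitute $x_p-x_q=\log(1+(\ee^{x_p-x_q}-1))$, truncate, and average over $W_d$. This shows that $f$ agrees to any given order with $F(\ee^x)$ for some $F\in\Lambda_d$. As $\td(x)$ is invertible, $\rho$ is injective.

Let $u\in L_d$, $u'\in L_e$ and $F\in\Lambda_{d+e}$. Put $B=\Q[s^{\pm1},(1-s)^{-1}]$. The elements $1-(s\,\ee^{x_p-y_q})^{\pm1}$ are units of $B[[x,y]]$, so we may define
\[
r(s)=\big\langle\hat u\boxtimes\hat u',\ F(s\ee^x,\ee^y)\,K(s\ee^x\,|\,\ee^y)\td(x)\td(y)\big\rangle\in B.
\]
Laurent expansion of $B$ at $s=\infty$, at $s=0$, or in $z$ with $s=\ee^z$, is a ring morphism. It therefore commutes with inverting these units. It also commutes with the pairing, which is a finite sum. Hence \eqref{prod} and \eqref{oppprod} give
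\[
\CT_{s=\infty}r=\big(\rho(u)*\rho(u')\big)(F),\qquad \CT_{s=0}r=\big(\rho(u')*\rho(u)\big)(F).
\]
Similarly \eqref{todd}, and \eqref{bracket} with $f(x,y)=F(\ee^x,\ee^y)\td(x,y)$, give
\[
\Res_{s=1}r(s)\,\frac{{\rm d}s}{s}=\Res_{z=0}r(\ee^z)\,{\rm d}z=\rho([u,u'])(F).
\]
The form $r(s)\,{\rm d}s/s$ has no poles outside $0,1,\infty$. By the residue theorem, its residue at $1$ is $\CT_{s=\infty}r-\CT_{s=0}r$.
\end{proof}

\subsection{Counting covariants in two ways}\label{s43}

Fix $d\in C$ and write $G=\PGL_d$. For a finite-dimensional algebraic representation $E$ of $G$, let $F_E\in\Lambda_d$ be its character.

\begin{prop}\label{weyl}
We have $\rho(g_d)(F_E)=\dim(\C[R_d]\otimes E)^G$.
\end{prop}

\begin{proof}
By \eqref{g}, $g_d=\frac1{d!}\,\eta_{v_1}^{*d(v_1)}*\dots*\eta_{v_m}^{*d(v_m)}$. Also $\rho(\eta_v)$ is the identity map of $\Lambda_{\delta_v}=\Q$. So by \eqref{multi}, with one variable in each block, $\rho(g_d)(F_E)$ is the constant term of
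\[
\frac1{d!}\,F_E(X)K(X)=\frac1{d!}\,F_E(X)\cdot\prod_v\prod_{i\ne j}\Big(1-\frac{X_{(v,i)}}{X_{(v,j)}}\Big)\cdot\prod_{v\to w}\prod_{i,j}\Big(1-\frac{X_{(v,i)}}{X_{(w,j)}}\Big)^{-1}.
\]
As $w$ comes before $v$ for each edge $v\to w$, the last product is expanded in nonnegative powers of the $X_{(v,i)}/X_{(w,j)}$. These are the weights of $R_d^*$, so this product is $\sum_{k\ge0}F_{\operatorname{Sym}^kR_d^*}$. Weyl's integration formula says that, for any representation $V$ of $\GL_d$, the dimension of the invariants is the constant term of $\frac1{d!}F_V\prod_v\prod_{i\ne j}(1-X_{(v,i)}/X_{(v,j)})$. Apply this to $V=\operatorname{Sym}^kR_d^*\otimes E$ and sum over $k$.
\end{proof}

\begin{dfn}\label{git}
Let $\mu$ be a slope function with $\M_d^\rst(\mu)=\M_d^\rss(\mu)$, and call this space $M$. Choose an additive map $\theta\colon\Z^{Q_0}\to\Z$ with
\begin{equation}\label{theta}
\operatorname{sign}\theta(e)=\operatorname{sign}\big(\mu(e)-\mu(d)\big)\in\{-1,0,1\}\qquad\text{for all }e\in C\text{ with }e\le d.
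\end{equation}
This is a finite system of homogeneous linear equations and strict inequalities with integer coefficients. It has the real solution $e\mapsto|e|(\mu(e)-\mu(d))$, and so has an integer solution. As $\theta(d)=0$, the character $\Delta=\prod_v\det_v^{-\theta(\delta_v)}$ of $\GL_d$ descends to $G$. We regard $\Delta$ both as a representation and as a monomial in $\Lambda_d$. Put
\[
\Gamma(E)=\bigoplus_{k\ge0}\big(\C[R_d]\otimes E\otimes\Delta^k\big)^G,\qquad\Gamma=\Gamma(\C).
\]
By Hilbert's finiteness theorem for invariants and covariants of reductive groups \cite[Section~3]{PoVi}, $\Gamma$ is a finitely generated graded algebra and $\Gamma(E)$ is a finitely generated graded $\Gamma$-module. We have $\Gamma_0=\C$, since an increasing slope function with $\mu_v\in\Z$ gives a one-parameter subgroup contracting $R_d$ to $0$. Replacing $\theta$ by a positive multiple, we may assume $\Gamma$ is generated by $\Gamma_1$.

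By King \cite[Sections~2--3]{King} and \eqref{theta}, the points of $R_d$ which are (semi)stable for $\Delta$ in the sense of geometric invariant theory are the $\mu$-(semi)stable representations, and the quotient of the semistable locus $R_d^\rss$ is $\Proj\Gamma$. All these points are stable, and stable representations have only scalar automorphisms. So $G$ acts freely on $R_d^\rss$ with closed orbits, and $R_d^\rss\to\Proj\Gamma$ is a principal $G$-bundle \cite{Luna}. Thus $M=\Proj\Gamma$ is smooth and projective, of dimension $\dim R_d-\dim G=1-\chi_Q(d,d)$ if it is nonempty. In particular $\iota_*[M]_\fund\in L_d$.
\end{dfn}

\begin{prop}\label{hilbert}
In Definition~{\rm\ref{git}}, for each $F\in\Lambda_d$ we have
\[
\rho(g_d)(F\Delta^k)=\rho(\iota_*[M]_\fund)(F\Delta^k)\qquad\text{for }k\gg0.
\]
\end{prop}

\begin{proof}
By linearity take $F=F_E$. Let $\mathcal E_k$ be the vector bundle on $M$ associated to $E\otimes\Delta^k$. For $\sigma\in\Gamma_1$, the degree $k$ part of $\Gamma(E)[\sigma^{-1}]$ consists of the $G$-equivariant maps from $\{\sigma\ne0\}\subseteq R_d$ to $E\otimes\Delta^k$. So $\mathcal E_k$ is the $k$th twist of the sheaf on $\Proj\Gamma$ defined by $\Gamma(E)$.

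The Hilbert--Serre theorem \cite{Serr} says that, for $k\gg0$, the dimension of the degree $k$ part of a finitely generated graded module is the Euler characteristic of the $k$th twist of its sheaf. This includes the case $M=\varnothing$, when $\Gamma=\C$ and the module is finite-dimensional. With Proposition~\ref{weyl} and Hirzebruch--Riemann--Roch, we obtain for $k\gg0$
\[
\rho(g_d)(F_E\Delta^k)=\dim\Gamma(E)_k=\chi(M,\mathcal E_k)=\int_M\operatorname{ch}(\mathcal E_k)\td(TM).
\]
Here $\operatorname{ch}(\mathcal E_k)=\iota^*\big((F_E\Delta^k)(\ee^x)\big)$. The bundle $TM$ is the quotient of the bundle associated to $R_d$ by the one associated to $\operatorname{Lie}G$. For $p\ne q$, the weight $x_q-x_p$ has multiplicity $-c_{pq}$ in $R_d-\operatorname{Lie}G$, and the remaining weights are zero. Hence
\[
\td(TM)=\iota^*\prod_{p\ne q}\Big(\frac{x_q-x_p}{1-\ee^{x_p-x_q}}\Big)^{-c_{pq}}=\iota^*\td(x),
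\]
and the proposition follows from \eqref{rho}.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}\label{s44}

\begin{prop}\label{geom}
In Definition~{\rm\ref{git}} we have $\ep_d(\mu)=\iota_*[M]_\fund$.
\end{prop}

\begin{proof}
We use induction on $|d|$. Fix $F\in\Lambda_d$. By \eqref{factor}, $g_d-\ep_d(\mu)$ is a finite linear combination of products
\[
\pi=\ep_{d_1}(\mu)*\dots*\ep_{d_n}(\mu),\qquad n\ge2,\quad d_1+\dots+d_n=d,\quad\mu(d_1)\ge\dots\ge\mu(d_n).
\]
There are none if $|d|=1$. We show that each has $\rho(\pi)(F\Delta^k)=0$ for $k\gg0$. There are two cases.
\begin{itemize}
\item[(a)] \emph{All the $\mu(d_i)$ are equal.} If there were a semistable representation of each dimension $d_i$, their direct sum would be semistable but not stable, of dimension $d$. So $\M^\rss_{d_i}(\mu)=\varnothing$ for some $i$. Then $\ep_{d_i}(\mu)=0$ by induction, and $\pi=0$.
\item[(b)] \emph{The $\mu(d_i)$ are not all equal.} Then $\mu(d_1)>\mu(d)$, so $\theta(d_1)>0$. Write $\rho(\pi)=a*b$ with $a\in A_{d_1}$ and $b\in A_{d-d_1}$. In \eqref{prod}, the powers of $s$ in the expansion of $F(sX,Y)K(sX\,|\,Y)$ at $s=\infty$ are bounded above. Replacing $F$ by $F\Delta^k$ multiplies this expansion by $s^{-k\theta(d_1)}\Delta(X,Y)^k$. So the coefficient of $s^0$ is zero for $k\gg0$.
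\end{itemize}
Put $u=\ep_d(\mu)-\iota_*[M]_\fund\in L_d$, and let $\ell$ be the linear form with $\Delta(\ee^x)=\ee^{\ell(x)}$. By (a), (b) and Proposition~\ref{hilbert},
\[
\rho(u)(F\Delta^k)=\big\langle u,\ \ee^{k\ell(x)}F(\ee^x)\td(x)\big\rangle
\]
vanishes for $k\gg0$. The right side is a polynomial in $k$, so it also vanishes at $k=0$. Thus $\rho(u)(F)=0$ for every $F$, and $u=0$ by Proposition~\ref{embed}.
\end{proof}

Propositions~\ref{formal} and~\ref{geom} prove Theorem~\ref{main}.

\subsection{Proof of Theorem \ref{second}}\label{s45}

Again we may work over $\Q$. The functional $f\mapsto\langle\hat u,fP'/P\rangle$ lifts $\Omega^\pl u$. So by \eqref{bracket}, both $\Omega^\pl[u_1,u_2]$ and $[\Omega^\pl u_1,\Omega^\pl u_2]$ send $f$ to
\[
\Res_{z=0}\Big\langle\hat u_1\boxtimes\hat u_2,\ f(x+z,y)\,\frac{P'(x+z,y)}{P(x)P(y)}\Big\rangle.
\]
Hence $\Omega^\pl$ is a Lie algebra morphism. It maps $\eta_v$ to $\eta'_{\lambda(v)}$.

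Let $\zeta\in\Q^{Q_0}$, and put $\zeta^d=\prod_v\zeta_v^{d(v)}$ and $\zeta'_{v'}=\sum_{\lambda(v)=v'}\zeta_v$. The morphism $L\to L'$ given by $\zeta^d\Omega^\pl$ on $L_d$ sends $g$ to $\prod_i\exp(\zeta_{v_i}\eta'_{\lambda(v_i)})$. By \eqref{xi}, if $Q'$ has an edge $\lambda(v)\to\lambda(w)$ then $Q$ has an edge $v\to w$. So these factors can be sorted into an admissible order for $Q'$ by swapping commuting ones, giving $\prod_{v'}\exp(\zeta'_{v'}\eta'_{v'})$. This is also the image of $g'$ under the endomorphism of $L'$ which multiplies $L'_{d'}$ by $(\zeta')^{d'}$.

Apply the first morphism to \eqref{factor} for $\tau'\circ\lambda_*$, and the second to \eqref{factor} for $\tau'$. Uniqueness of the factorization gives
\[
\sum_{d:\ \lambda_*d=d'}\zeta^d\,\Omega^\pl\big(\ep_d(\tau'\circ\lambda_*)\big)=(\zeta')^{d'}\,\ep'_{d'}(\tau').
\]
Both sides are polynomials in $\zeta$, and the coefficient of $\zeta^d$ in $(\zeta')^{d'}$ is $d'!/d!$. Comparing coefficients proves Theorem~\ref{second}.\qed

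\end{document}
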